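\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textsc{Parking on trees with given degrees: a bijective coupling and a short proof of the phase transition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cars arrive on a uniform rooted tree with prescribed degrees and move towards the root until they find a vacant vertex. Contat coupled this process with a frozen configuration model, and used the coupling to locate its phase transition. We give short and self-contained proofs of both results. For the coupling, we encode both models by words and pass from one to the other by a cyclic shift of some of the letters. For the phase transition, we count pairs of cars in the subcritical regime and use one Taylor expansion in the supercritical regime.
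\end{abstract}

\section{Introduction}

The parking model of Konheim and Weiss \cite{KW} was extended from the line to trees by Lackner and Panholzer \cite{LP}, who found a phase transition on Cayley trees. Its location on critical Bienaym\'e--Galton--Watson trees was conjectured by Goldschmidt and Przykucki \cite{GP} and established by Curien and H\'enard \cite{CH}, and by Contat \cite{Sharp} when the arrivals depend on the degrees. Contat and Curien \cite{CC} related parking on Cayley trees to a frozen Erd\H{o}s--R\'enyi graph, and Contat \cite{Con} extended their coupling to arbitrary degrees and arrivals. The purpose of this note is to give simpler proofs of the main theorem of \cite{Con}, which is this coupling, and of its application to the phase transition.

\paragraph{Parking on trees.}
Each vertex of a finite rooted tree $\mathfrak t$ has room for one car. The cars arrive one at a time. Each of them stops at the first vacant vertex on the path from its arrival vertex to the root, and exits if there is none. The number $\varphi(\mathfrak t)$ of cars that exit is the \emph{flux}. A vertex visited by $x$ cars lets $(x-1)_+$ of them through. By induction from the leaves, the flux and the final set of occupied vertices do not depend on the order of the cars, and adding cars cannot decrease the flux.

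\paragraph{Trees with given degrees.}
Fix $n\geq1$ and nonnegative integers $\mathbf i=(i_1,\dots,i_n)$ with sum $n-1$. The vertex $k\in[n]=\{1,\dots,n\}$ carries $i_k$ distinguishable \emph{in-legs}. A \emph{target} is either an in-leg or an extra symbol $\star$, so there are $n$ targets. Assigning an in-leg to a vertex $v$ draws an edge from $v$ to the vertex carrying this leg, and assigning $\star$ to $v$ declares it to be the root. A \emph{forest} is an assignment of distinct targets to some of the vertices which creates no cycle. The forests defined on all of $[n]$ are exactly the labeled plane trees in which each vertex $k$ has $i_k$ children. We call them \emph{trees}, and $T(\mathbf i)$ denotes a uniform one.

At any stage of the parking process, the \emph{parked forest} is obtained by keeping only the targets of the occupied vertices. Its connected components, which partition $[n]$, are the \emph{nearly parked components}.

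\paragraph{Frozen configuration model.}
Fix also nonnegative integers $\mathbf a=(a_1,\dots,a_n)$, and give $a_k$ \emph{out-legs} to the vertex $k$. The graph $\mathrm{FCM}(\mathbf i,\mathbf a)$ of \cite{Con} is built from $n$ isolated white vertices by examining the out-legs in a uniform random order. Components are understood without regard to orientation.
\begin{itemize}
\item An out-leg at a blue vertex is erased.
\item An out-leg at a white vertex is joined to a uniform free in-leg. Its component turns blue if that in-leg was in the same component or at a blue vertex. If no in-leg is free, the out-leg is erased and its component turns blue.
\end{itemize}

\paragraph{Coupling.}
We regard each out-leg as a car arriving at its vertex, and we park the cars in the order in which the out-legs are examined. Here is the main theorem of \cite{Con}, in the precise form of Proposition 3 of that paper.

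\begin{theorem}\label{thm:coupling}
There is a coupling of $T(\mathbf i)$ with the construction of $\mathrm{FCM}(\mathbf i,\mathbf a)$ in which $T(\mathbf i)$ is independent of the order of the cars and the following holds after any given number of cars.
\begin{enumerate}
\item[(i)] As sets of vertices, the white components are the nearly parked components that contain a vacant vertex. If the root is occupied, its nearly parked component is the set of blue vertices. Otherwise no vertex is blue.
\item[(ii)] The cars that have exited are the out-legs that have been erased at blue vertices.
\item[(iii)] Given the parked forest, $T(\mathbf i)$ is uniform among the trees that extend it.
\end{enumerate}
At most one other out-leg is erased, for lack of a free in-leg, and its car takes the last vacant vertex.
\end{theorem}

The exception in the last sentence is not mentioned in \cite{Con}, but no coupling avoids it, as the case $n=a_1=1$ shows.

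The proof in \cite{Con}, like that in \cite{CC}, counts the trees containing a given forest, deduces the transition probabilities of a peeling exploration, and reproduces them by redirecting edges with additional randomness. We keep from these papers the idea of revealing the target of a vertex when a car parks there. The rest is replaced by one bijection (Lemma~\ref{lem:shift}), which needs no enumeration and no computation of probabilities. Shifting parents along a distinguished sequence of vertices is a known device in the coding of trees, notably in the code of Kreweras and Moszkowski \cite{KM} and the Blob code of Picciotto \cite{Pic}. A different bijection compatible with parking, between pointed trees and mappings, appears in \cite{LP}.

\paragraph{Random degree sequences.}
Now let the sequences $\mathbf I^{(n)}$ and $\mathbf A^{(n)}$ be random, with $\sum_k I^{(n)}_k=n-1$. Given them, let $T_n$ be a uniform tree with degrees $\mathbf I^{(n)}$, on which $A^{(n)}_k$ cars arrive at the vertex $k$. Write $S_n=\sum_kA^{(n)}_k$. The \emph{type} of a vertex is the pair formed by its numbers of children and of arriving cars, and $n_c$ is the number of vertices of type $c$. We assume that
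\begin{equation}\label{H}\tag{$H$}
\frac{n_c}{n}\xrightarrow[n\to\infty]{(\P)}\lambda(c)\qquad\text{for every }c\in\mathbb Z_{\geq0}^2,
\end{equation}
where $\lambda$ is the law of a pair $(I,A)$ with $\E[I]=1$, $\Sigma^2:=\mathrm{Var}(I)\in(0,\infty)$ and $\E[A^2]<\infty$. Set
\[
m=\E[A],\qquad \overline m=\E[IA],\qquad \beta=\E[A(A-1)],\qquad \Theta=(1-\overline m)^2-\Sigma^2\beta .
\]
In \cite{Con} the first three quantities are written $\E_\nu[m]$, $\E_{\overline\nu}[m]$ and $\E_\nu[\sigma^2+m^2-m]$.

\begin{theorem}\label{thm:transition}
Under \eqref{H}, there is a constant $C_\lambda\geq0$ such that the number of parked cars satisfies
\[
\frac{S_n-\varphi(T_n)}{n}\xrightarrow[n\to\infty]{(\P)}m-C_\lambda .
\]
In particular, if $S_n/n\to m$ in probability, then $\varphi(T_n)/n\to C_\lambda$ in probability. Moreover, $C_\lambda=0$ if and only if $\overline m\leq1$ and $\Theta\geq0$.
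\end{theorem}

This contains \cite[Theorem 2]{Con}, which assumes in addition that $m\leq1$, that $\overline m\leq1$, and that the conditional mean and variance of $A$ given $I$ are bounded. The mode of convergence of the empirical measure is not specified there. It must be understood to include $S_n/n\to m$, since adding $2n$ cars at one vertex preserves \eqref{H} and forces $\varphi(T_n)\geq n$.

The proof in \cite{Con} combines the coupling with two local limits, a multitype branching process, and a separate theorem relating the flux to infinite parked clusters. The proofs in \cite{CH,Sharp}, for Bienaym\'e--Galton--Watson trees, use a spinal decomposition to derive a differential equation and then study its blow-up time. We use the standard reduction to fringe subtrees, as in \cite{CH}, and then work directly with the recursive equation of \cite{GP} and its generating function. The conjecture of \cite{GP} came from a non-rigorous variance computation in this equation. Our main observation is that, after truncation in height, monotonicity turns that computation into an inequality which bounds the mean flux.

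\section{Coupling via a cyclic shift}

In this section we fix $\mathbf i$, $\mathbf a$ and the order of the cars. After the real cars, we let fictitious ones arrive at $1,2,\dots,n,1,2,\dots$ forever. Their only role is to make every process run to its end.

\subsection{The frozen configuration model as a word}\label{sec:rule}

A \emph{state} is a partition of $[n]$ into \emph{white blocks} and one \emph{blue set}, which may be empty. An in-leg lies in the part that contains its vertex, and $\star$ always counts as blue. A \emph{word} is an ordering $w=(w_1,\dots,w_n)$ of the $n$ targets.

A word drives the following deterministic evolution, started from $n$ white singletons. A car arriving at a blue vertex changes nothing. When a car arrives in a white block $W$, this block \emph{reads} the first unread letter $w_j$:
\begin{itemize}
\item if $w_j$ lies in another white block, the two blocks merge;
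\item if $w_j$ lies in $W$ or is blue, then $W$ joins the blue set, and we call $j$ a \emph{freezing index}.
\end{itemize}
Each letter lowers the number of white blocks by one. Hence exactly $n$ letters are read, and $n$ is a freezing index. The sequence of states, indexed by the cars, is the \emph{history} of $w$.

Call $w$ a \emph{graph word} if $w_n=\star$. The frozen configuration model draws its in-legs uniformly without replacement, so we may take them to be the successive letters of a uniform graph word. Its rule is then the one above, the final letter $\star$ standing for the case where no in-leg is free. Its white components and its blue vertices are therefore given by the history of this word.

\subsection{Trees as words}

Call $w$ a \emph{tree word} if no letter lies in the block that reads it. For a tree $\mathfrak t$, let $w(\mathfrak t)$ be the list of the targets of its vertices, in the order in which these vertices become occupied.

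A forest also defines a state. Following its edges from any vertex leads either to a vertex without a target or to the vertex with target $\star$. The vertices that lead to a given targetless vertex form a white block, and the remaining ones form the blue set. The nonempty parts of this state are the components of the forest.

\begin{lemma}\label{lem:tree}
The map $\mathfrak t\mapsto w(\mathfrak t)$ is a bijection from trees to tree words. The history of $w(\mathfrak t)$ is the sequence of states of the parked forests of $\mathfrak t$, and a car exits if and only if it arrives at a blue vertex.
\end{lemma}

\begin{proof}
Let $W$ be a white block of a forest, let $\zeta$ be its targetless vertex, and let $e$ be an unused target. Assigning $e$ to $\zeta$ creates a cycle if and only if $e$ lies in $W$. Otherwise the state changes exactly as when $W$ reads $e$.

A car on $\mathfrak t$ follows the edges of the current parked forest. So it exits if it arrives at a blue vertex. If it arrives in a white block, it parks at the targetless vertex of this block, whose target in $\mathfrak t$ is then added to the parked forest. By induction and the first paragraph, $w(\mathfrak t)$ has the stated history. It is a tree word because $\mathfrak t$ has no cycle.

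Conversely, given a tree word, start with no target assigned. Whenever a block reads a letter, assign this letter to the targetless vertex of the block. By the first paragraph, we always have a forest whose state is the one given by the word, and after $n$ letters we have a tree. By the second, the successive forests are the parked forests of this tree. The two constructions are thus inverse to each other.
\end{proof}

\subsection{Coupling the two models}

\begin{lemma}\label{lem:shift}
There is a bijection from tree words to graph words which preserves the history.
\end{lemma}

\begin{proof}
Fix a history. It determines the freezing indices $j_1<\dots<j_r=n$ and, for every other index $j$, the block $W'_j$ with which the reading block merges. Let $B_s$ be the set of in-legs that are blue just after the $s$th freezing, with $B_0$ empty. The block that freezes at index $j_s$ thus carries the in-legs of $B_s\setminus B_{s-1}$. Reading the letters one by one, we see that a word $w$ has this history if and only if
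\[
w_j\text{ lies in }W'_j\ \text{ for all }j\notin\{j_1,\dots,j_r\},\qquad\text{and}\qquad w_{j_s}\in B_s\cup\{\star\}\ \text{ for all }s .
\]
Such a word is a graph word if and only if $w_{j_r}=\star$. It is a tree word if and only if $w_{j_s}\in B_{s-1}\cup\{\star\}$ for all $s$, which forces $w_{j_1}=\star$. Since $\star$ occurs only once, the condition on $(w_{j_1},\dots,w_{j_r})$ is that it has the form
\[
(\star,b_1,\dots,b_{r-1})\ \text{ for a tree word},\qquad (b_1,\dots,b_{r-1},\star)\ \text{ for a graph word},
\]
with $b_s\in B_s$ for $1\leq s<r$ in both cases. Shifting these $r$ letters cyclically, and leaving the others in place, is therefore a bijection between the tree words and the graph words with this history.
\end{proof}

For example, let $n=4$, let vertex $1$ carry the in-legs $x,y$, let vertex $2$ carry $z$, and let cars arrive at $1,3,3,1,4$. The graph word $(x,z,y,\star)$ has freezing indices $1,3,4$. It corresponds to the tree word $(\star,z,x,y)$, that is, to the tree $1\mapsto\star$, $3\mapsto z$, $2\mapsto x$, $4\mapsto y$.

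\begin{proof}[Proof of Theorem \ref{thm:coupling}]
Given the order of the cars, draw a uniform graph word and use it to build $\mathrm{FCM}(\mathbf i,\mathbf a)$ as in Section~\ref{sec:rule}. Lemmas~\ref{lem:shift} and~\ref{lem:tree} map this word bijectively to a tree, which is therefore uniform whatever the order. The two processes have the same history, which gives (i) and (ii). The only out-leg that can be erased at a white vertex is the one for which the $n$th letter is read, and its car is the $n$th to park.

For (iii), suppose that the first $\ell$ cars produce the parked forest $f$ on some tree. They only use targets recorded in $f$, so they move in the same way on every tree extending $f$. The event that the parked forest after $\ell$ cars equals $f$ is thus the event that $T(\mathbf i)$ extends $f$.
\end{proof}

To have (iii) at the final time conditionally on the graph as well, resample the tree uniformly among the extensions of the final parked forest. By the last paragraph of the proof, this changes neither the law of the tree nor the motion of the real cars.

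Since there are $(n-1)!$ graph words, the two lemmas also prove the classical fact that there are $(n-1)!$ trees for every $\mathbf i$. This is all that the next section uses from this one.

\section{Phase transition via pairs of cars}

Let $\mathcal T$ be the Bienaym\'e--Galton--Watson tree with cars whose vertices have independent types of law $\lambda$. It is almost surely finite, since $\E[I]=1$ and $\Sigma^2>0$. Let $X$ be the number of cars that visit its root, let $F=(X-1)_+$ be its flux, and let $p=\P(X\geq1)$. Splitting $\mathcal T$ at the root gives the equation of \cite{GP},
\begin{equation}\label{eq:rde}
X=A+F^{(1)}+\dots+F^{(I)},
\end{equation}
where the $F^{(j)}$ are independent copies of $F$, independent of the type $(I,A)$ of the root.

\subsection{The proportion of occupied vertices}

The following moment computation is standard; see \cite{BHJ} for much finer results on fringe subtrees of trees with given degrees.

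\begin{proposition}\label{prop:lln}
Under \eqref{H}, the proportion of occupied vertices of $T_n$ tends to $p$ in probability.
\end{proposition}

\begin{proof}
The \emph{fringe subtree} of a vertex consists of this vertex and its descendants, with their arrivals and without labels. Let $\tau$ be a finite plane tree with arrivals, having $k$ vertices of which $k_c$ have type $c$. Then $\pi_\tau:=\P(\mathcal T=\tau)=\prod_c\lambda(c)^{k_c}$. Let $N_\tau$ be the number of vertices of $T_n$ with fringe subtree $\tau$, and write $(x)_r=x(x-1)\cdots(x-r+1)$. For $r\in\{1,2\}$ and $n>2k$,
\[
\E\big[(N_\tau)_r\,\big|\,\mathbf I^{(n)},\mathbf A^{(n)}\big]=\frac{(n-1-r(k-1))!}{(n-1)!}\,\prod_c(n_c)_{rk_c}.
\]
Indeed, distinct occurrences of $\tau$ are disjoint, and the product counts the ways to label $r$ disjoint copies of $\tau$ by vertices of the right types. Shrinking each copy to a leaf identifies the trees in which these labeled copies occur with the trees having prescribed degrees on $n-r(k-1)$ vertices, which the numerator counts.

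Divided by $n^r$, this conditional expectation is at most $1$ and tends to $\pi_\tau^r$ in probability. Bounded convergence and Chebyshev's inequality give $N_\tau/n\to\pi_\tau$ in probability.

Whether a vertex ends up occupied depends only on its fringe subtree, and $\sum_\tau\pi_\tau=1$. Fix $\varepsilon>0$. Summing over a large finite set of trees $\tau$ shows that, with probability tending to $1$, at least $(p-\varepsilon)n$ vertices are occupied and at least $(1-p-\varepsilon)n$ are vacant.
\end{proof}

\subsection{The subcritical and critical regimes}

\begin{proposition}\label{prop:sub}
If $\overline m\leq1$ and $\Theta\geq0$, then $p=m$.
\end{proposition}

\begin{proof}
Define $X_h$ and $F_h$ like $X$ and $F$, keeping only the cars that arrive at height less than $h$. Then $F_0=0$ and $F_h$ increases to $F$. Put $\phi_h=\E[F_h]$. As in \eqref{eq:rde}, we have $X_{h+1}=A+\sum_{j\leq I}F_h^{(j)}$. Sort the pairs of cars visiting the root according to where the two cars come from:
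\[
\binom{X_{h+1}}2=\binom A2+A\sum_{j\leq I}F_h^{(j)}+\sum_{j<j'\leq I}F_h^{(j)}F_h^{(j')}+\sum_{j\leq I}\binom{F_h^{(j)}}2 .
\]
The left-hand side equals $F_{h+1}+\binom{F_{h+1}}2$. Since $\E[I]=1$ and $\E[I(I-1)]=\Sigma^2$, taking expectations gives
\[
\phi_{h+1}+\E\binom{F_{h+1}}2=\psi(\phi_h)+\E\binom{F_h}2,\qquad\text{where}\quad\psi(x)=\frac\beta2+\overline m\,x+\frac{\Sigma^2}2x^2 .
\]
By induction all these terms are finite. As $F_{h+1}\geq F_h$, we obtain
\[
\phi_{h+1}\leq\psi(\phi_h).
\]
The function $\psi$ is increasing on $[0,\infty)$, and the point $\rho=(1-\overline m)/\Sigma^2\geq0$ satisfies $\psi(\rho)=\rho-\Theta/(2\Sigma^2)\leq\rho$. Since $\phi_0=0$, we get $\phi_h\leq\rho$ for all $h$, so $\E[F]\leq\rho<\infty$. We conclude as in \cite[Proposition 2.1]{GP}: equation \eqref{eq:rde} gives $\E[X]=m+\E[F]$, whence $p=\E[X-F]=m$.
\end{proof}

\subsection{The supercritical regime}

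\begin{proposition}\label{prop:super}
If $\overline m>1$ or $\Theta<0$, then $p<m$.
\end{proposition}

\begin{proof}
For $u\in(0,1)$, set $v=1-\E[(1-u)^F]\geq0$. As $F$ is almost surely finite, $v\to0$ when $u\to0$. We compute $\E[(1-u)^X]$ first from the identity $(1-u)^X=(1-u)^{F+1}+u\mathbf 1_{X=0}$, and then from \eqref{eq:rde}. This gives
\[
1-pu-v+uv=\E\big[(1-u)^A(1-v)^I\big].
\]
Since $A$ and $I$ have finite second moments, their joint generating function is $C^2$ on $[0,1]^2$. By Taylor's formula, the right-hand side is
\[
1-mu-v+\tfrac12\big(\beta u^2+2\overline m\,uv+\Sigma^2v^2\big)+o(u^2+v^2).
\]
Hence, as $u\to0$,
\begin{equation}\label{eq:taylor}
2(m-p)\,u=\beta u^2-2(1-\overline m)\,uv+\Sigma^2v^2+o(u^2+v^2).
\end{equation}
If $\Theta<0$, the quadratic form on the right is positive definite. If $\overline m>1$, it is at least $\beta u^2+\Sigma^2v^2$, and $\beta>0$ because $A\leq1$ would imply $\overline m\leq1$. In both cases the right-hand side of \eqref{eq:taylor} is positive for small $u$, so $m>p$.
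\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
The number of occupied vertices of $T_n$ is $S_n-\varphi(T_n)$. The theorem follows from Propositions~\ref{prop:lln}, \ref{prop:sub} and~\ref{prop:super}, with $C_\lambda=m-p$.
\end{proof}

\section{Conclusion and perspectives}

Our proof of the phase transition does not use the random graph, so the coupling can be applied in the direction opposite to \cite{Con}. By Theorems~\ref{thm:coupling} and~\ref{thm:transition}, under \eqref{H} and if $S_n/n\to m$ in probability, the frozen configuration model erases $C_\lambda n+o_\P(n)$ out-legs.

The same computations also give the mean flux found in \cite{CH,Sharp}. Suppose that $\overline m\leq1$ and $\Theta\geq0$. Then $p=m$ and $v/u\to\E[F]<\infty$, so dividing \eqref{eq:taylor} by $u^2$ shows that $\E[F]$ is a fixed point of $\psi$. The induction in Proposition~\ref{prop:sub} bounds $\E[F]$ by every nonnegative fixed point. Therefore $\E[F]=(1-\overline m-\sqrt\Theta)/\Sigma^2$.

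We have not addressed the sizes of the components at criticality, for which exponents are predicted in \cite{Con}. By Section~2, this is a question about the history of a uniform graph word.

\end{document}
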